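\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Ind}{\operatorname{index}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lip}{\mathrm{Lip}_{c}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cH}{\check{H}}
\newcommand{\ext}{\mathcal{E}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

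\title[First-order elliptic BVPs with nonsmooth boundary]{Boundary value problems for first-order elliptic operators on manifolds with nonsmooth boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study boundary value problems in $L^p$, $1<p<\infty$, for general first-order elliptic operators with Lipschitz coefficients.
On a Lipschitz boundary, the adapted boundary operator is shown to determine the trace space of the maximal domain and, after a spectral cut, to have a bounded $H^\infty$-functional calculus.
The boundary may be noncompact if the data obey uniform bounds.
Examples show that no weaker modulus of continuity can replace the Lipschitz condition.

For an arbitrary open set with compact boundary, we describe the trace space by a projector of Calder\'on type, classify the elliptic realisations, and prove a Fredholm theorem for them.
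\end{abstract}

\tableofcontents

\section{Introduction}

A first-order elliptic operator $D$ often admits no local elliptic boundary condition.
Atiyah, Patodi and Singer \cite{APS} used instead a spectral subspace of an operator $A$ on the boundary.
B\"ar and Ballmann \cite{BB12} showed that, when $A$ is selfadjoint, it accounts for all boundary conditions: the traces of the maximal domain form the space
$$\cH(A)=\chi^-(A)H^{\frac12}\oplus\chi^+(A)H^{-\frac12}.$$
B\"ar and Bandara \cite[Theorems~2.3, 2.9 and 2.19]{BBan} proved this for every first-order elliptic operator.
They also characterised the elliptic boundary conditions and showed that these give Fredholm operators.
Their boundary is smooth and compact, their coefficients are smooth, and they work in $L^2$.

The theory has since been extended in two directions, in both cases for smooth data and in $L^2$.
Bandara, Goffeng and Saratchandran \cite{BGS} treat operators of any order by means of Seeley's Calder\'on projector \cite{Seeley}.
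B\"ar and Bandara \cite{BBan2} allow noncompact boundary, but return to selfadjoint $A$.
Earlier, Ballmann, Br\"uning and Carron \cite{BBC} had allowed Lipschitz coefficients in the selfadjoint case.

Several related results are known on rough boundaries.
For the Euclidean Dirac operator, the functional calculus on a Lipschitz graph is due to Coifman, McIntosh and Meyer \cite{CMM} in the plane; see Li, McIntosh and Qian \cite{LMQ} for higher dimensions.
Mitrea, Mitrea and Taylor \cite{MMT} construct Calder\'on projectors on $L^p$ of uniformly rectifiable boundaries, and \cite{CRT} does so for Laplace-type equations on extension domains.
Auscher, Morris and Ros\'en \cite{AMR} solve Atiyah--Patodi--Singer problems for second-order divergence form systems on Lipschitz manifolds.
Engel and Lyko \cite{EL} use regular realisations on Lipschitz domains to construct $K$-homology classes.

Here we determine how much regularity the theory of \cite{BBan} needs.
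The part that involves $A$ holds when the boundary, the principal symbol and the transversal vector field are Lipschitz, and it holds for all $1<p<\infty$.
On a noncompact boundary $A$ need not be selfadjoint and need not have a spectral gap.
The resulting trace theorem, Theorem~\ref{T:trace}, contains those of \cite{BBan} and \cite{BBan2}.
It fails if the symbol or the transversal field has any weaker modulus of continuity.
The classification of elliptic boundary conditions and the Fredholm theorem, on the other hand, need \emph{no regularity of the boundary at all}, once the spectral projector is replaced by one of Calder\'on type.
These two results do use compactness of the boundary.
We do not address the statements of \cite{BBan} on higher regularity and on pseudo-local conditions.

On a Lipschitz boundary the symbol of $A$ is only bounded and measurable, so the pseudo-differential tools of \cite{BBan} are unavailable.
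We rely on the fact that, for constant $D$ and a constant transversal field, the resolvent of $A$ on any Lipschitz graph is a Fourier multiplier conjugated by a unimodular function.
The functional calculus then follows by a $T(b)$ argument in the manner of Semmes \cite{Semmes}.
For the trace theorem we keep the plan of \cite{BB12,BBan}, which is to estimate an extension operator and dualise.
We run it with approximate projectors on real interpolation spaces, where, as in Dore's theorem \cite{Dore}, resolvent bounds suffice.

Section~\ref{S:setup} states the results, and Section~\ref{S:ex} contains the counterexamples.
The resolvent of $A$ is studied in Section~\ref{S:res} and its functional calculus in Section~\ref{S:Hinf}.
Section~\ref{S:ext} constructs the extension operator, which is used in Section~\ref{S:max} to describe the maximal domain.
Section~\ref{S:bvp} deals with elliptic boundary conditions, using an abstract result proved in Appendix~\ref{S:app}.

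\section{Setup and results}\label{S:setup}

\subsection{Notation and standing assumptions}
We fix $1<p<\infty$, with conjugate exponent $p'$.
Compactly supported Lipschitz sections are denoted by $\Lip$, and $\norm{u}_D=\norm{u}_p+\norm{Du}_p$.
Dual spaces are identified through sesquilinear pairings.
The following are assumed throughout.
\begin{enumerate}[(S1)]
\item $M$ is a smooth manifold without boundary of dimension $n\ge2$, and $\Omega\subset M$ is open with boundary $\Sigma$.
\item The measure $\mu=m\,dx$ has a positive locally Lipschitz density. The Hermitian bundles $E,F\to M$ have locally Lipschitz unitary transition functions.
\item $D=\sum_j a^j\partial_j+b$ is an elliptic operator from $E$ to $F$, with $a^j$ locally Lipschitz and $b$ locally bounded. Its symbol is $\sigma(\xi)=\sum_j\xi_ja^j$.
\item\label{complete} $D$ and its formal adjoint $D^\dagger$ are complete: the sections with compact support in $\overline\Omega$ are dense in $\dom(D_{\max})$ and in $\dom(D^\dagger_{\max})$.
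\end{enumerate}
Here $D_{\min}$ is the closure of $D|_{\Lip(\Omega;E)}$ in $L^p(\Omega)$, the operator $D^\dagger_{\min}$ is defined likewise in $L^{p'}(\Omega)$, and $D_{\max}=(D^\dagger_{\min})^*$, $D^\dagger_{\max}=(D_{\min})^*$.
Assumption \ref{complete} is empty if $\overline\Omega$ is compact.
A tilde marks the object obtained on replacing $(D,E,p)$ by $(D^\dagger,F,p')$.
For $u\in\dom(D_{\max})$ and $v\in\dom(D^\dagger_{\max})$ we put
$$[u,v]=\ip{u,D^\dagger v}_\Omega-\ip{Du,v}_\Omega .$$

\subsection{Lipschitz boundary}
In this subsection we assume in addition:
\begin{enumerate}[(L1)]
\item Each point of $\Sigma$ has a chart in which $\Omega=\{x_n>\phi(x')\}$ with $\phi$ Lipschitz. We use $y=x'$ as coordinates on $\Sigma$ and write $N=(-\nabla\phi,1)$.
\item $T$ is a locally Lipschitz vector field on $M$, and $N(T)$ is locally bounded below on $\Sigma$ by a positive constant.
\end{enumerate}
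Given (L1), such a field is obtained by patching the fields $\partial_n$.
The objects $\tau=N/N(T)$, $\sigma_0=\sigma(\tau)$ and $d\nu=mN(T)\,dy$ do not depend on the chart.
With $\varrho=m\sigma(N)$, put
$$\beta(f,g)=\int_\Sigma\ip{\sigma_0f,g}\,d\nu=\int\ip{\varrho f,g}\,dy .$$
The divergence theorem gives $[u,v]=\beta(u|_\Sigma,v|_\Sigma)$ for $u,v\in\Lip(\overline\Omega)$.

\begin{definition}[Adapted boundary operator]
An operator $A$ on $E|_\Sigma$ is \emph{adapted} to $D$ if it has the local form
\begin{equation}\label{E:A}
A=\sum_{k<n}(\sigma_0^{-1}a^k-T^k)\partial_k+c,\qquad c\in L^\infty_\loc .
\end{equation}
Invariantly, its symbol is $\sigma_0^{-1}\sigma(\xi)$, where $\xi\in T^*\Sigma$ is extended so that $\xi(T)=0$.
\end{definition}

We fix such an $A$.
By Lemma~\ref{L:adj} there is a unique $\tilde A$ adapted to $D^\dagger$ with $\beta(Af,g)=-\beta(f,\tilde Ag)$ on $\Lip(\Sigma)$.
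The same letters denote the closures in $L^p(\Sigma)$ and $L^{p'}(\Sigma)$, respectively.
A number $r\in\R$ is an \emph{admissible cut} if the line $r+i\R$ misses the spectrum of $A$. We then write $A_r=A-r$.

\begin{definition}[Uniform data]
The data are \emph{uniform} if there are a constant $K$ and a locally finite family of charts as in (L1), with unitary trivialisations, such that:
\begin{enumerate}[(a)]
\item each chart is a ball of radius $3$ and meets at most $K$ others, and the concentric unit balls cover $\Sigma$;
\item the changes of coordinates and of trivialisations have first derivatives bounded by $K$;
\item in each chart, $\phi\colon\R^{n-1}\to\R$ is $K$-Lipschitz, $a^j,T,m,1/m$ are $K$-Lipschitz and bounded by $K$, $|b|,|c|\le K$, $|\sigma(\xi)^{-1}|\le K/|\xi|$, and $N(T)\ge1/K$.
\end{enumerate}
\end{definition}

\emph{If $\Sigma$ is compact, the data are always uniform.}
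Sobolev spaces on $\Sigma$ are defined through these charts, and $W^{s,p}$ is the Slobodeckij space for $s\notin\Z$.

\begin{theorem}\label{T:A}
For uniform data the following hold.
\begin{enumerate}[(i)]
\item $\dom(A)=W^{1,p}(\Sigma;E)$, and $\norm{(A-is)^{-1}}\lesssim|s|^{-1}$ for all large real $|s|$.
\item For every admissible cut $r$, the operator $A_r$ is invertible and bisectorial, and it has a bounded $H^\infty$-functional calculus on $L^p(\Sigma;E)$.
In particular, its spectral projectors $\chi^\pm(A_r)$ are bounded on $L^p$ and on $W^{1,p}$.
\item If $\Sigma$ is compact, the spectrum of $A$ is discrete and independent of $p$, and all $r$ outside a discrete set are admissible.
\end{enumerate}
\end{theorem}

The trace theorem needs less than uniformity.

\begin{definition}[Controlled data]
The data are \emph{controlled} if the following statements hold, and also hold with tildes.
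\begin{enumerate}[(C1)]
\item $\sigma_0^{\pm1}$ are bounded, and for some $R\ge0$ we have $\norm{(A-is)^{-1}}\lesssim(1+|s|)^{-1}$ for all real $|s|\ge R$.
\item A neighbourhood $Z$ of $\Sigma$ in $\overline\Omega$ can be identified with $[0,\delta)\times\Sigma$, and $E|_Z$ with the pullback of $E|_\Sigma$, by locally bi-Lipschitz maps which are the identity at $t=0$, so that
$$\norm{u}_D\lesssim\norm{(\partial_t+A)u}+\norm{tAu}+\norm{u}\qquad\text{for }u\in\Lip(Z;E).$$
The norms on the right are those of $L^p(0,\delta;L^p(\Sigma))$.
\end{enumerate}
\end{definition}

Uniform data are controlled, by Theorem~\ref{T:A} and Proposition~\ref{P:collar}.
For $p=2$, the assumptions (G1)--(G3) of \cite{BBan2} also give (C1) and (C2) directly.
For controlled data, let
$$X=(L^p,\dom A)_{1-\frac1p,p},\qquad Y=\tilde X^*,$$
where $L^p\subset Y$ by means of $\beta$.
As there may be no admissible cut, we work with
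$$\Lambda=(A^2+R^2)^{\frac12},\qquad \Pi^\pm=\tfrac12(1\pm A\Lambda^{-1}).$$
The operators $\Pi^\pm$ are bounded on $X$ and on $Y$ (Lemma~\ref{L:spaces}), and we define
$$\cH(A)=\{f\in Y:\Pi^-f\in X\},\qquad\norm{f}_{\cH(A)}=\norm f_Y+\norm{\Pi^-f}_X .$$

\begin{theorem}[Trace theorem]\label{T:trace}
For controlled data the following hold.
\begin{enumerate}[(i)]
\item $\Lip(\overline\Omega;E)$ is dense in $\dom(D_{\max})$.
\item Restriction to $\Sigma$ extends to a bounded map $\gamma\colon\dom(D_{\max})\to\cH(A)$.
It has kernel $\dom(D_{\min})$ and a bounded right inverse.
\item $\beta$ extends to a perfect pairing of $\cH(A)$ with $\cH(\tilde A)$, and $[u,v]=\beta(\gamma u,\tilde\gamma v)$ on the maximal domains.
\item For every admissible cut $r$, we have $\cH(A)=\chi^-(A_r)X\oplus\chi^+(A_r)Y$.
\item If the data are uniform, then
$$X=W^{1-\frac1p,p}(\Sigma;E),\qquad Y=\sigma_0^{-1}W^{-\frac1p,p}(\Sigma;F).$$
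Moreover, $\gamma u\in X$ if and only if $\eta(t)u\in W^{1,p}(Z;E)$, where $Z$ is the collar of Proposition~\ref{P:collar} and $\eta\in C^\infty_c([0,\delta))$ equals $1$ near $0$.
\end{enumerate}
\end{theorem}

The factor $\sigma_0^{-1}$ in $Y$ is invisible in the smooth case, but here $\sigma_0$ is merely bounded.
For smooth compact $\Sigma$ and $p=2$ we recover the space of \cite{BBan}.
If $p=2$ and $A$ is selfadjoint, then $\Pi^--\chi_{(-\infty,0)}(A)$ maps $Y$ to $X$ by the spectral theorem, and we recover the space of \cite{BBan2}.

\subsection{Arbitrary compact boundary}
Now we assume only (S1)--(S4) and that $\Sigma$ is compact.
A section $u\in\dom(D_{\max})$ is \emph{regular} if it is the restriction of a section in $W^{1,p}_\loc(M;E)$.
A \emph{realisation} is a closed operator $D_e$ with $D_{\min}\subset D_e\subset D_{\max}$.
It is \emph{elliptic} if $\dom(D_e)$ and $\dom(D_e^*)$ consist of regular sections.

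Let $W^{-1,p}_\Sigma$ be the Banach space of sections in $W^{-1,p}_\loc(M;F)$ with support in $\Sigma$.
The role of the trace is played by
$$\Gamma\colon\dom(D_{\max})\to W^{-1,p}_\Sigma,\qquad\Gamma u=D(1_\Omega u)-1_\Omega D_{\max}u .$$
Thus $\ip{\Gamma u,V}=[u,V]$ for $V\in W^{1,p'}_c(M;F)$.
Let $\sX$ be the image under $\Gamma$ of the $W^{1,p}$-sections supported in a fixed compact neighbourhood of $\Sigma$, with the quotient norm.
Let $\sY$ be the closure of $\sX$ in $W^{-1,p}_\Sigma$.

\begin{theorem}\label{T:rough}
A section $u\in\dom(D_{\max})$ is regular if and only if $\Gamma u\in\sX$.
There are complementary bounded projectors $\chi^\pm$ on $W^{-1,p}_\Sigma$, preserving $\sX$ and $\sY$, such that
$$\Gamma(\dom D_{\max})=\chi^-\sX\oplus\chi^+W^{-1,p}_\Sigma .$$
\end{theorem}

We call a pair of complementary bounded projectors $\chi^\pm$ on $\sY$ a \emph{splitting} if they preserve $\sX$ and
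$$\cH:=\sY\cap\Gamma(\dom D_{\max})=\chi^-\sX\oplus\chi^+\sY .$$
Theorem~\ref{T:rough} shows that splittings always exist.
If $\Sigma$ is Lipschitz, then $\ip{\Gamma u,V}=\beta(\gamma u,V|_\Sigma)$, and restriction maps $W_c^{1,p'}(M)$ onto $\tilde X$.
This identifies $(\Gamma,\sX,\sY,\cH)$ with $(\gamma,X,Y,\cH(A))$, so $\chi^\pm(A_r)$ is a splitting for every admissible $r$.

Fix any splitting and write $\sX_\pm=\chi^\pm\sX$ and $\sY_\pm=\chi^\pm\sY$.
For a subspace $B\subset\cH$, let $D_B$ be the restriction of $D_{\max}$ to $\Gamma^{-1}(B)$.

\begin{theorem}[Elliptic boundary conditions]\label{T:ell}
Every elliptic realisation is of the form $D_B$ with $B\subset\sX$.
For a subspace $B\subset\sX$, the following are equivalent.
\begin{enumerate}[(i)]
\item $D_B$ is an elliptic realisation.
\item $B$ is closed in $\cH$, and every bounded functional on $\cH$ that vanishes on $B$ is continuous for the norm of $\sY$.
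\item There are decompositions $\sY_\pm=V_\pm\oplus W_\pm$ into closed subspaces, with $W_\pm\subset\sX$ finite dimensional, and a bounded map $g\colon V_-\to V_+$ with $g(V_-\cap\sX)\subset\sX$, such that
$$B=W_+\oplus\{v+gv:v\in V_-\cap\sX\}.$$
\item $(B,\sX_+)$ is a Fredholm pair in $\sX$, and $(\overline B,\sY_+)$ is a Fredholm pair in $\sY$ with the same index. Here $\overline B$ is the closure of $B$ in $\sY$.
\end{enumerate}
\end{theorem}

In particular, $B=\sX_-$ is elliptic.
For a Lipschitz boundary and the splitting $\chi^\pm(A_r)$, this is the \emph{Atiyah--Patodi--Singer condition} $\chi^-(A_r)W^{1-1/p,p}(\Sigma;E)$.

\begin{remark}
For a Lipschitz boundary, the second half of (ii) says that the adjoint boundary condition lies in $\tilde X$.
The second pair in (iv) is dual to the one used in \cite{BBan}.
If $p=2$, Theorem~\ref{T:A}(ii) gives $X=\dom(A_r^2)^{1/4}$ and $[Y,X]_{1/2}=L^2$.
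Hence $g$ and the projectors in (iii) are bounded on $L^2$, as required in \cite[Definition~2.6]{BBan}.
\end{remark}

We call $D$ \emph{coercive at infinity} if $\norm u_p\lesssim\norm{Du}_p$ on $\Lip(\Omega\setminus\mathcal K;E)$ for some compact set $\mathcal K$.

\begin{theorem}[Fredholm property]\label{T:fred}
Let $D$ and $D^\dagger$ be coercive at infinity, in $L^p$ and $L^{p'}$ respectively.
Then every elliptic realisation $D_B$ is Fredholm, and
$$\Ind D_B=\Ind D_{\sX_-}+\dim W_+-\dim W_- .$$
If $\overline\Omega$ is compact with Lipschitz boundary, the kernel and the index of the Atiyah--Patodi--Singer realisation do not depend on $p$.
\end{theorem}

\section{Examples}\label{S:ex}

We show that the hypotheses of Theorem~\ref{T:trace} leave little room.
Condition (L1) is forced by (L2): an open set of locally finite perimeter with $\partial\Omega=\partial\overline\Omega$ has Lipschitz boundary as soon as it has a continuous transversal field \cite{HMT}.
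Theorem~\ref{T:A}(ii) fails for $p=1,\infty$ already for the Riesz projector on the circle.

Let $\omega$ be any concave increasing function on $[0,1]$ with $\omega(0)=0$ and $\omega(t)/t\to\infty$ as $t\to0$.
Decreasing $\omega$, we may assume that $\omega(t)\le t\log(e/t)$. We extend it by a constant for $t\ge1$.
In the first two examples, $\Omega=(0,\infty)\times S^1$ with coordinates $(t,\theta)$.

\subsection{A symbol with modulus of continuity $\omega$}
Take $T=\partial_t$ and
$$D=\partial_t-i\begin{pmatrix}1&0\\\omega(t)&-1\end{pmatrix}\partial_\theta,\qquad A=-i\begin{pmatrix}1&0\\0&-1\end{pmatrix}\partial_\theta .$$
Then $D$ is elliptic, and its coefficients lie in $W^{1,q}_\loc$ for all $q<\infty$.
For $k\ge1$, the equation $Du_k=0$ is solved by
$$u_k=e^{ik\theta}\big(e^{-kt},v_k(t)\big),\qquad v_k(t)=k\int_t^\infty e^{kt-2ks}\omega(s)\,ds .$$
We have $|v_k|\le e^{-kt}$ and $v_k(0)\gtrsim\omega(1/k)$. Hence
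$$\norm{u_k}_D\simeq k^{-\frac1p},\qquad\norm{\chi^-(A_{1/2})u_k|_\Sigma}_X\gtrsim k^{1-\frac1p}\omega(1/k).$$
The ratio is unbounded, so the trace map is not bounded into $\cH(A)$.

\subsection{A transversal field with modulus of continuity $\omega$}
Let $D=\partial_t-i\partial_\theta$.
Choose increasing integers $k_j$ with $k_j\omega(1/k_j)\ge4^j$ and put
$$G(x)=1+\sum_{j\ge1}2^{-j-2}\omega(1/k_j)\cos(2k_jx).$$
Then $\frac34\le G\le\frac54$, and by concavity $G$ has modulus of continuity $O(\omega)$.
Let $H$ be the inverse of $x\mapsto\int_0^xG$, and let $h=2H-\theta$.
The function $w=h'$ is positive and has modulus $O(\omega)$.
It is thus H\"older of every order below $1$, and $w^{\pm1}$ are multipliers on $W^{-1/p,p}$.

For $T=w^{-1}\partial_t$ we have $A=-iw^{-1}\partial_\theta$, with eigenfunctions $f_k=e^{ikh}$ to the eigenvalues $k$.
Since $f_k=(ikw)^{-1}\partial_\theta f_k$, we get $\norm{f_k}_{W^{-1/p,p}}\lesssim k^{-1/p}$ for $k\ge1$.
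If the trace theorem held, there would be $u_k$ with trace $f_k$ and $\norm{u_k}_D\lesssim k^{-1/p}$.
Green's formula with $e^{-kt-ik\theta}\in\ker D^\dagger_{\max}$ would then give
$$\Big|\int_0^{2\pi}e^{2ikx}G(x)\,dx\Big|=\Big|\int_0^{2\pi}f_ke^{ik\theta}\,d\theta\Big|\lesssim k^{-\frac1p}k^{-\frac1{p'}}=\frac1k .$$
This is false for $k=k_j$ as $j\to\infty$.

\subsection{A noncompact boundary}
Some condition at infinity is necessary, whatever $T$ and $A$ may be.
Let $\Omega=\{|y|<(1+x^2)^{-1}\}\subset\R^2$ and $D=\partial_x+i\partial_y$.
Since $A$ is a differential operator, $\cH(A)$ is the direct sum of its parts over the two components $\Sigma_\pm$ of $\Sigma$.
If it were the trace space, then for each $u$ there would be $u^+$ with trace $1_{\Sigma_+}\gamma u$ and $\norm{u^+}_D\lesssim\norm u_D$.
Take $u=v=\psi(x-k)$ with $0\ne\psi\in C_c^\infty(\R)$. Then
$$\int|\psi|^2\le|[u^+,v]|\lesssim\norm u_D\norm v_{D^\dagger}\lesssim k^{-2},$$
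which is false for large $k$.

\section{The resolvent of the adapted operator}\label{S:res}

\begin{lem}\label{L:adj}
There is a unique $\tilde A$ adapted to $D^\dagger$ such that $\beta(Af,g)=-\beta(f,\tilde Ag)$ for $f,g\in\Lip(\Sigma)$.
Uniform data for $(D,A)$ are uniform for $(D^\dagger,\tilde A)$.
\end{lem}
\begin{proof}
Put $\kappa^{jk}=m(T^ja^k-T^ka^j)$, a Lipschitz function of $y$. By \eqref{E:A},
$$\varrho A=\sum_{k<n}\ell^k\partial_k+\varrho c,\qquad\ell^k=\kappa^{nk}-\sum_{j<n}\partial_j\phi\,\kappa^{jk}.$$
As $\kappa^{jk}$ is antisymmetric in $j,k$, the second derivatives of $\phi$ cancel in the distribution
$$\sum_{k<n}\partial_k\ell^k=\sum_{k<n}\partial_k\kappa^{nk}-\sum_{j,k<n}\partial_j\phi\,\partial_k\kappa^{jk}.$$
(Mollify $\phi$, keeping $\kappa^{jk}$ fixed.) This distribution is therefore a locally bounded function.
Integration by parts shows that the required identity is equivalent to
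$$\varrho^*\tilde A=\sum_k\ell^{k*}\partial_k+\Big(\sum_k\partial_k\ell^k-\varrho c\Big)^*.$$
This is of the form \eqref{E:A} for $D^\dagger$, with the asserted bounds. The local operators agree by uniqueness.
\end{proof}

In the rest of this section and in the next one, the data are uniform.
A family of operators between $L^p$-spaces is \emph{$\ell^2$-bounded} if
$$\Big\|\Big(\sum_k|S_kf_k|^2\Big)^{\frac12}\Big\|_p\le C\Big\|\Big(\sum_k|f_k|^2\Big)^{\frac12}\Big\|_p$$
for all finite choices of members $S_k$ and functions $f_k$.
The best constant is subadditive and submultiplicative, and is controlled on closed absolutely convex hulls.
A single bounded operator is $\ell^2$-bounded, and so is a uniformly bounded family of multiplication operators.
So is a family of Fourier multipliers that satisfy Mikhlin's conditions uniformly, by the Hilbert space valued multiplier theorem.
See \cite{KW} for these facts.

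\begin{lem}\label{L:graph}
Let $z\in\Sigma$ lie in the unit ball of a chart, and let $\eps>0$ be small in terms of $K$ and $n$.
There is a $K$-Lipschitz function $\phi_z$ on $\R^{n-1}$, equal to $\phi$ on $B(z',\eps)$, such that $\rho(x)=x_n-\phi_z(x')$ satisfies
\begin{equation}\label{E:mono}
\rho(x+tT(z))-\rho(x)\ge t/2K\qquad(x\in\R^n,\ t\ge0).
\end{equation}
The map $\Psi_z(t,y)=(y,\phi_z(y))+tT(z)$ is bi-Lipschitz onto $\R^n$, and the graph $\Sigma_z$ of $\phi_z$ is also a Lipschitz graph over $T(z)^\perp$.
All constants are uniform in $z$.
\end{lem}
\begin{proof}
On $B=B(z',\eps)$, the gradient of $\phi$ takes its values in the compact convex set
$$\{\xi:|\xi|\le K,\ \xi\cdot T'(z)\le T^n(z)-1/2K\}.$$
Let $h$ be the support function of this set. Then $\phi(y)-\phi(w)\le h(y-w)$ on $B$.
So $\phi_z(y)=\inf_{w\in B}(\phi(w)+h(y-w))$ extends $\phi|_B$ and satisfies the same inequality everywhere. This gives \eqref{E:mono}.

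By \eqref{E:mono}, for each $x$ there is exactly one $t(x)$ with $\rho(x-t(x)T(z))=0$, and
$$|t(x)-t(\bar x)|\le2K|\rho(x-t(\bar x)T(z))|\le2K(1+K)|x-\bar x|.$$
The remaining claims follow.
\end{proof}

Let $A_z$ be the operator \eqref{E:A} on $\Sigma_z$, with $a^j$ and $T$ frozen at $z$ and with $c=0$.

\begin{lem}\label{L:model}
For real $s\ne0$, the operator $A_z-is\colon W^{1,p}\to L^p$ is invertible.
The families $s(A_z-is)^{-1}$ and $\nabla(A_z-is)^{-1}$ are $\ell^2$-bounded, uniformly in $z$.
\end{lem}
\begin{proof}
The operator $A_z$ is invariantly defined. By Lemma~\ref{L:graph}, a rotation and a dilation reduce us to $T=\partial_n$, with $\Sigma_z$ the graph of some Lipschitz function $\phi$.
Then $\sigma_0=a^n-\sum_{k<n}a^k\partial_k\phi$, and therefore
\begin{equation}\label{E:conj}
\sigma_0(A_z-is)=e^{-is\phi}\Big(\sum_{k<n}a^k\partial_k-isa^n\Big)e^{is\phi}.
\end{equation}
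By ellipticity, the operator in brackets is inverted by the Fourier multiplier $G_s$ with symbol $(i\sigma(\xi,-s))^{-1}$.
The symbols of $sG_s$ and $\nabla G_s$ are smooth and homogeneous of degree $0$ in $(\xi,s)\ne0$, so these families are $\ell^2$-bounded.
Now use $(A_z-is)^{-1}=e^{-is\phi}G_se^{is\phi}\sigma_0$ and the product rule.
\end{proof}

In each chart choose a maximal $\eps/2$-separated subset of the projection to $\R^{n-1}$ of the part of $\Sigma$ in the unit ball.
This gives points $z_\alpha\in\Sigma$ and balls $B_\alpha=B(z_\alpha',\eps)$, regarded as subsets of $\Sigma$, whose overlap is bounded independently of $\eps$.
Normalising the functions $(\eps-|y-z_\alpha'|)_+$, we obtain $\eta_\alpha$ vanishing outside $B_\alpha$ with $\sum\eta_\alpha^2=1$ and $|\nabla\eta_\alpha|\le C_\eps$.
With constants independent of $\eps$, and also for $\ell^2$-valued sections,
\begin{equation}\label{E:overlap}
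\sum_\alpha\norm{\eta_\alpha f}_p^p\lesssim\norm f_p^p,\qquad\Big\|\sum_\alpha1_{B_\alpha}f_\alpha\Big\|_p^p\lesssim\sum_\alpha\norm{f_\alpha}_p^p .
\end{equation}

\begin{proposition}\label{P:res}
There is $R>0$ such that $A-is\colon W^{1,p}\to L^p$ is invertible for all real $|s|\ge R$, and $\{s(A-is)^{-1}:|s|\ge R\}$ is $\ell^2$-bounded.
\end{proposition}
\begin{proof}
Write $A_\alpha=A_{z_\alpha}$ and $S(s)=\sum_\alpha\eta_\alpha(A_\alpha-is)^{-1}\eta_\alpha$. Then
$$(A-is)S(s)=1+\sum_\alpha(A\eta_\alpha-\eta_\alpha A_\alpha)(A_\alpha-is)^{-1}\eta_\alpha .$$
On $B_\alpha$ the operators $A$ and $A_\alpha$ involve the same $\nabla\phi$, and $a^j$ and $T$ vary by $O(\eps)$. So
$$|(A\eta_\alpha-\eta_\alpha A_\alpha)w|\le1_{B_\alpha}(C\eps|\nabla w|+C_\eps|w|).$$
By Lemma~\ref{L:model} and \eqref{E:overlap}, the error terms for $|s|\ge R$ have $\ell^2$-bound at most $C\eps+C_\eps/R$.
Choose $\eps$ and then $R$ to make this at most $\frac12$.
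A Neumann series gives a right inverse of $A-is$ with values in $W^{1,p}$ and with the stated bound.

In the same way $\tilde A-is\colon W^{1,p'}\to L^{p'}$ is onto.
Since $\beta((A-is)f,g)=-\beta(f,(\tilde A-is)g)$, the operator $A-is$ is injective.
\end{proof}

A further Neumann series extends the $\ell^2$-bound to $\lambda(\lambda-A)^{-1}$ for large $\lambda$ in a double sector around $i\R$.

\begin{proof}[Proof of Theorem~\ref{T:A}(i) and (iii)]
Part (i) follows from Proposition~\ref{P:res} and the density of $\Lip(\Sigma)$ in $W^{1,p}$.
If $\Sigma$ is compact, the resolvent is compact. Each vertical strip then contains only finitely many eigenvalues.
Let $Af=\lambda f$ with $f\in W^{1,p}$, and let $q>p$ be finite with $\frac1q\ge\frac1p-\frac1{n-1}$.
Then $f\in L^q$, and $f=(\lambda-is)(A-is)^{-1}f\in W^{1,q}$ for large $s$.
Iterating, we see that the eigenvalues do not depend on $p$.
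\end{proof}

\section{The $H^\infty$-functional calculus}\label{S:Hinf}

We prove Theorem~\ref{T:A}(ii). Since $A_r$ is again adapted, we may assume $r=0$.
Compact parts of $i\R$ are covered by finitely many discs on which the resolvent is given by a Neumann series.
So $\lambda(\lambda-A)^{-1}$ is $\ell^2$-bounded outside a bisector of angle less than $\pi/2$, and in particular $A$ is bisectorial.
The families
$$p_t=(1+t^2A^2)^{-1},\qquad q_t=q(tA),\quad\text{where }q(\lambda)=\lambda(1+\lambda^2)^{-1},$$
are $\ell^2$-bounded as well.
The same holds for $\tilde A$, as $-\tilde A$ is the adjoint of $A$ with respect to $\beta$.

Fix $t_0\in[1,2]$, and write $\norm{F_t}_\square=\norm{(\sum_t|F_t|^2)^{1/2}}_p$, where $t$ runs through $\{2^{-k}t_0:k\ge0\}$.
All estimates below are uniform in $t_0$.
On $\R^{n-1}$ let
$$P_t=e^{t^2\Delta},\qquad Q_t=t\nabla P_t,\qquad S_t=2\int_0^1Q_{\theta t}\,d\theta,\qquad\text{so that}\quad P_t-1=t\dv S_t .$$

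\begin{lem}\label{L:para}
For $b\in L^\infty$, $h\in L^p$ and $\mathcal Q_t\in\{Q_t,S_t\}$, we have
$$\norm{\mathcal Q_th}_\square\lesssim\norm h_p,\qquad\norm{(\mathcal Q_tb)(P_th)}_\square\lesssim\norm b_\infty\norm h_p .$$
\end{lem}
\begin{proof}
Littlewood--Paley theory gives $\norm{Q_{\theta t}h}_\square+\norm{(\theta t)^2\Delta P_{\theta t}h}_\square\lesssim\norm h_p$, uniformly in $\theta>0$. This proves the first estimate.

The Coifman--Meyer theorem \cite{CM,GT} states that a bilinear Fourier multiplier whose symbol has derivatives of each order $j$ bounded by $C_j|(\xi,\xi')|^{-j}$ maps $L^\infty\times L^p$ to $L^p$.
It applies to $\sum_t\pm(Q_{\theta t}b)(P_{\theta t}h)$, uniformly in $\theta$ and in the signs.
By Khintchine's inequality, $\norm{(Q_{\theta t}b)(P_{\theta t}h)}_\square\lesssim\norm b_\infty\norm h_p$.
Moreover, $|Q_{\theta t}b|\lesssim\norm b_\infty$ and
$$P_th-P_{\theta t}h=2\int_\theta^1(st)^2\Delta P_{st}h\,\frac{ds}s .$$
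Hence $\norm{(Q_{\theta t}b)(P_th)}_\square\lesssim\log(e/\theta)\norm b_\infty\norm h_p$ for $\theta\le1$. Take $\theta=1$ for $Q_t$, and integrate in $\theta$ for $S_t$.
\end{proof}

\begin{proposition}\label{P:dec}
Every $f\in L^p(\Sigma;E)$ has decompositions $f=w_t+r_t+tAv_t$, with $w_t,v_t\in\dom(A)$, such that
$$\norm{tAw_t}_\square+\norm{r_t}_\square+\norm{v_t}_\square\lesssim\norm f_p .$$
\end{proposition}
\begin{proof}
We first work in the chart of one ball $B_\alpha$, and omit the index from the functions constructed.
Redefine $\varrho$ outside $B_\alpha$ to be $m(z_\alpha)\sigma(z_\alpha,N(y))$. Then
$$P_t\varrho=m(z_\alpha)\sigma(z_\alpha,P_tN)+O(\eps).$$
The covector $P_tN$ is real and its last component is $1$.
By ellipticity, $(P_t\varrho)^{-1}$ is uniformly bounded, once $\eps$ is fixed small enough.
Put
$$h=\varrho\eta_\alpha f,\qquad w_t=(P_t\varrho)^{-1}P_th,\qquad V_t=(S_t\varrho)w_t-S_th .$$
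Then $|w_t|\lesssim|P_th|$ and $t\nabla w_t=(P_t\varrho)^{-1}(Q_th-(Q_t\varrho)w_t)$. Furthermore,
\begin{equation}\label{E:dec}
\varrho(\eta_\alpha f-w_t)=(h-P_th)+(P_t\varrho-\varrho)w_t=t\dv V_t+\varrho r_t,
\end{equation}
where $r_t=-\varrho^{-1}(S_t\varrho)\cdot t\nabla w_t$. Lemma~\ref{L:para}, and a geometric series for the first term, give
$$\norm{tw_t}_\square+\norm{t\nabla w_t}_\square+\norm{V_t}_\square+\norm{r_t}_\square\lesssim\norm{\eta_\alpha f}_p .$$

Now restore the index and put $w_t=\sum\eta_\alpha w_{\alpha,t}$ and $r_t=\sum\eta_\alpha r_{\alpha,t}$.
These obey the required bounds by \eqref{E:overlap}.
Since $\tilde A\colon W^{1,p'}\to L^{p'}$ is an isomorphism, the formula
$$\beta(v_t,\tilde Ag)=\sum_\alpha\int\ip{V_{\alpha,t},\nabla(\eta_\alpha g)}\,dy\qquad(g\in W^{1,p'})$$
defines $v_t\in L^p$ as the image of $(V_{\alpha,t})_\alpha$ under a bounded operator $\ell^p(L^p)\to L^p$ that does not depend on $t$.
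So $\norm{v_t}_\square\lesssim\norm f_p$.
Testing \eqref{E:dec} with $\eta_\alpha g$ and summing gives $\beta(f-w_t-r_t,g)=-t\beta(v_t,\tilde Ag)$.
This says that $v_t\in\dom(A)$ and $tAv_t=f-w_t-r_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}(ii)]
By Proposition~\ref{P:dec},
$$q_tf=p_t(tAw_t)+q_tr_t+(1-p_t)v_t,$$
so $\norm{q_tf}_\square\lesssim\norm f_p$.
For $t\ge1$ we have $\norm{q_t}=\norm{(tA)^{-1}(1-p_t)}\lesssim1/t$.
The square function estimate therefore holds with $t$ running through all $t_k=2^kt_0$, $k\in\Z$.
It holds equally for $\tilde q_t=q(t\tilde A)$ in $L^{p'}$.

We conclude in the usual way \cite{KW}.
Let $\psi$ be bounded and holomorphic on a slightly larger bisector, with power decay at $0$ and $\infty$.
By the Cauchy integral formula, the operators $\psi(A)q_t^2$ lie in $C\norm\psi_\infty$ times the closed absolutely convex hull of the operators $\lambda(\lambda-A)^{-1}$.
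So they have $\ell^2$-bound $\lesssim\norm\psi_\infty$.
Since $12\int_0^\infty q(t\lambda)^4\,dt/t=1$ on the bisector,
$$|\beta(\psi(A)f,g)|\le12\int_1^2\sum_{k\in\Z}|\beta(\psi(A)q_{t_k}^2\,q_{t_k}f,\tilde q_{t_k}g)|\,\frac{dt_0}{t_0}\lesssim\norm\psi_\infty\norm f_p\norm g_{p'} .$$
This is the bound that defines the $H^\infty$-functional calculus.
The projectors $\chi^\pm(A)$ commute with $A^{-1}$, so they are also bounded on $\dom(A)$.
\end{proof}

\section{The collar and the extension operator}\label{S:ext}

\begin{proposition}\label{P:collar}
Uniform data satisfy (C2), with the collar given by the flow $\Phi$ of $T$.
This collar is bi-Lipschitz in the charts, locally and with uniform constants.
\end{proposition}
\begin{proof}
Take $z$ as in Lemma~\ref{L:graph}, and let $|t|,|y-z'|<\delta\ll\eps$.
We have $\Phi(t,y)=(y,\phi(y))+\int_0^tT(\Phi(s,y))\,ds$, and $\Phi$ is Lipschitz by Gronwall's inequality.
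Hence $\Phi-\Psi_z$ vanishes at $t=0$ and has Lipschitz constant $O(\delta)$.
For small $\delta$ it follows that $\Phi$ is bi-Lipschitz on this set, hence open. By \eqref{E:mono}, $\rho(\Phi(t,y))$ has the sign of $t$.
If $\Phi(t,x)=\Phi(t',x')$ with $x,x'\in\Sigma$ and $0\le t'\le t<\delta$, then $\Phi(t-t',x)\in\Sigma$. This forces $t=t'$ and $x=x'$. Thus $\Phi$ is a collar.

To identify $E_x$ with $E_{\Phi(t,x)}$, average the identifications given by the trivialisations with a uniformly Lipschitz partition of unity in $x\in\Sigma$.
In every trivialisation the result is uniformly Lipschitz and equal to $1+O(t)$.

Up to an error $O(t)$ in $L^\infty$, the matrix $d\Phi(t,y)$ has columns $T$ and $e_k+\partial_k\phi\,e_n$, evaluated on $\Sigma$.
The dual basis consists of $\tau$ and the $dx_k-T^k\tau$.
Since $a^j(\Phi(t,y))=a^j(\Phi(0,y))+O(t)$, the chain rule gives
$$D=\sigma_0(\partial_t+A)+O(t)\nabla_{t,y}+O(1).$$
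Now (C2) follows from $\dom(A)=W^{1,p}$ and $\partial_t=(\partial_t+A)-A$. The same argument applies to $D^\dagger$.
\end{proof}

In the rest of this section the data are controlled.
By (C1), $-\tilde A$ is the adjoint of $A$ with respect to $\beta$.
The operators $R+iA$ and $A^2+R^2$ are positive, in the sense that $\norm{(\lambda+S)^{-1}}\lesssim(1+\lambda)^{-1}$ for $\lambda\ge0$.
Hence $-\Lambda$ generates an exponentially decaying analytic semigroup, which commutes with $A$, and $\tilde\Lambda$ is the adjoint of $\Lambda$.
We use the following facts from \cite[\S\S1.11, 1.14, 1.15]{Triebel}, for $0<\theta<1$:
\begin{itemize}
\item $(L^p,\dom S)_{\theta,p}=(L^p,\dom S^2)_{\theta/2,p}$ for positive $S$;
\item $(L^p,\dom\Lambda)_{\theta,p}$ has the equivalent norm $\norm{t^{1-\theta}\Lambda e^{-t\Lambda}f}_{L^p(dt/t;L^p)}$, and $\mathscr D=\bigcap_k\dom A^k=\bigcap_k\dom\Lambda^k$ is dense in it;
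\item the dual of $(\mathcal A_0,\mathcal A_1)_{\theta,p'}$ is $(\mathcal A_0^*,\mathcal A_1^*)_{\theta,p}$ if $\mathcal A_1\subset\mathcal A_0$ is dense.
\end{itemize}

\begin{lem}\label{L:spaces}
The map $\Lambda\colon X\to Y$ is an isomorphism, and
\begin{equation}\label{E:norms}
\norm f_X^p\simeq\int_0^\infty\norm{\Lambda e^{-t\Lambda}f}_p^p\,dt,\qquad\norm f_Y^p\simeq\int_0^\infty\norm{e^{-t\Lambda}f}_p^p\,dt .
\end{equation}
The operators $\Pi^\pm$ are bounded on $X$ and $Y$, the space $\mathscr D$ is dense in $\cH(A)$, and $\beta$ extends to a perfect pairing of $\cH(A)$ with $\cH(\tilde A)$.
\end{lem}
\begin{proof}
Since $\dom A^2=\dom\Lambda^2$, we have $X=(L^p,\dom\Lambda)_{1-1/p,p}$. By duality,
$$Y=((\dom\tilde\Lambda)^*,L^p)_{1-\frac1p,p}=((\dom\tilde A)^*,L^p)_{1-\frac1p,p}.$$
Interpolation shows that $\Lambda\colon X\to Y$ is an isomorphism and that $A\colon X\to Y$ is bounded.
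This gives \eqref{E:norms} and the bounds for $\Pi^\pm$.

The operator $\Pi^-\Pi^+=\frac14R^2\Lambda^{-2}$ maps $Y$ to $X$.
So $(f_1,f_2)\mapsto f_1+\Pi^+f_2$ is bounded from $X\oplus Y$ to $\cH(A)$.
It is onto, because $f=\Pi^-f+\Pi^+f$. Hence $\mathscr D$ is dense in $\cH(A)$.

From $\beta(\Pi^\pm f,g)=\beta(f,\tilde\Pi^\mp g)$ we get $\beta(f,g)=\beta(\Pi^-f,g)+\beta(f,\tilde\Pi^-g)$, which is bounded on $\cH(A)\times\cH(\tilde A)$.
Conversely,
$$\norm f_Y\simeq\sup_{\norm g_{\tilde X}\le1}|\beta(f,g)|,\qquad\norm{\Pi^-f}_X\simeq\sup_{\norm g_{\tilde Y}\le1}|\beta(f,\tilde\Pi^+g)|,$$
and in both suprema the second argument is bounded in $\cH(\tilde A)$.
So $\beta$ norms $\cH(A)$, and by symmetry it norms $\cH(\tilde A)$. Both spaces are reflexive, so the pairing is perfect.
\end{proof}

Fix $\eta\in C_c^\infty([0,\delta))$ equal to $1$ near $0$, and put $(\ext f)(t)=\eta(t)e^{-t\Lambda}f$.

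\begin{proposition}\label{P:ext}
For $f\in\mathscr D$, the section $\ext f$ is the limit in the graph norm of sections $u_j\in\Lip(\overline\Omega;E)$ with $u_j|_\Sigma\to f$ in $\dom(A)$.
Moreover, $\norm{\ext f}_D\lesssim\norm f_{\cH(A)}$.
\end{proposition}
\begin{proof}
In $C^1([0,\delta];\dom A)$, we can approximate $\ext f$ by finite sums of products of a function in $C^1_c([0,\delta))$ and a section in $\Lip(\Sigma)$.
By (C2) these converge in the graph norm, and the estimate in (C2) holds for $\ext f$. Now
$$(\partial_t+A)\ext f=\eta'e^{-t\Lambda}f-2\eta\Lambda e^{-t\Lambda}\Pi^-f .$$
By \eqref{E:norms}, this and $\ext f$ have norm $\lesssim\norm f_{\cH(A)}$.

For positive $s\ge R$ we have $\norm{A(A^2+s^2)^{-1}}\lesssim1/s$, and so $\norm{Ah}_p\lesssim s\norm h_p+s^{-1}\norm{A^2h}_p$.
With $s=R+1/t$ and $A^2=\Lambda^2-R^2$, this shows that $tAe^{-t\Lambda/2}$ is uniformly bounded for $t<\delta$.
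Hence $\norm{tA\ext f}\lesssim\norm{e^{-t\Lambda/2}f}\lesssim\norm f_Y$.
\end{proof}

\section{The maximal domain}\label{S:max}

We begin with a parametrix. Its construction uses only (S1)--(S3).

\begin{lem}\label{L:par}
For each compact $\mathcal K\subset M$ there are $\theta\in C_c^\infty(M)$, equal to $1$ near $\mathcal K$, and an operator $G$ with compactly supported kernel, such that $G$, $DG-\theta$ and $GD-\theta$ are continuous between the following spaces:
\begin{gather*}
G\colon W^{-1,p}_\loc\to L^p,\qquad G\colon L^p_\loc\to W^{1,p},\\
DG-\theta\colon W^{-1,p}_\loc\to L^p,\qquad GD-\theta\colon L^p_\loc\to W^{1,p}.
\end{gather*}
In particular, $w\in L^p_\loc$ and $Dw\in L^p_\loc$ imply $w\in W^{1,p}_\loc$.
\end{lem}
\begin{proof}
Dilate the ball of radius $\eps$ about a point $z$ to unit size.
Then $\eps D$ differs from $\sum a^j(z)\partial_j$ by an operator whose leading coefficients have Lipschitz norm $O(\eps)$ and whose zero-order term is $O(\eps)$.
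Cut off this difference outside the unit ball, and let the resulting operator act on functions on a large torus that are antiperiodic in $x_1$.
There the frequency $0$ does not occur, so $\sum a^j(z)\partial_j$ is an isomorphism $W^{1,p}\to L^p$ and $L^p\to W^{-1,p}$ by the multiplier theorem.
For small $\eps$, the same holds for the perturbed operator.

We thus get finitely many balls covering $\mathcal K$, and invertible operators $D_\alpha$ that agree with $D$ on them.
Choose smooth $\zeta_\alpha$ supported in these balls with $\theta=\sum\zeta_\alpha^2=1$ near $\mathcal K$, and put $G=\sum\zeta_\alpha D_\alpha^{-1}\zeta_\alpha$. Then
\begin{equation*}
DG-\theta=\sum\sigma(d\zeta_\alpha)D_\alpha^{-1}\zeta_\alpha,\qquad GD-\theta=-\sum\zeta_\alpha D_\alpha^{-1}\sigma(d\zeta_\alpha).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:trace}]
(i) By \ref{complete}, Lemma~\ref{L:par} and a partition of unity, it suffices to approximate sections $u$ with compact support in a chart as in (L1).
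Let $J_\eps u(x)=\int(1_\Omega u)(x+\eps w)j(w)\,dw$, where the mollifier $j$ is supported in the cone $w_n>\mathrm{Lip}(\phi)|w'|$.
On $\Omega$, this only involves values of $u$ in $\Omega$.
Friedrichs' lemma states that $[D,J_\eps]\to0$ strongly on $L^p$ when the leading coefficients are Lipschitz and $b$ is bounded.
So $J_\eps u\to u$ in the graph norm.

(ii) and (iii). Let $u\in\Lip(\overline\Omega;E)$ and $g\in\tilde{\mathscr D}$. By Green's formula and Proposition~\ref{P:ext} for $D^\dagger$,
$$|\beta(u|_\Sigma,g)|=|[u,\tilde\ext g]|\lesssim\norm u_D\norm g_{\cH(\tilde A)} .$$
Lemma~\ref{L:spaces} gives $\norm{u|_\Sigma}_{\cH(A)}\lesssim\norm u_D$.
By (i), the trace map and Green's formula extend to the maximal domains.
By Proposition~\ref{P:ext}, $\ext$ extends to a bounded right inverse of $\gamma$.
If $\gamma u=0$, then $[u,v]=0$ for all $v$, so $u$ lies in the domain of $(D^\dagger_{\max})^*=D_{\min}$. The converse is clear.

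(iv) The adapted operator $A_r$ satisfies (C2), and it satisfies (C1) with $R=0$. It gives the same spaces $X$ and $Y$.
Its operators $\Pi^\pm$ are the projectors $\chi^\pm(A_r)$, so $\cH(A_r)=\chi^-(A_r)X\oplus\chi^+(A_r)Y$.
By (ii), both $\cH(A)$ and $\cH(A_r)$ are the range of $\gamma\colon\dom(D_{\max})\to Y$.

(v) The formulas for $X$ and $Y$ follow from Theorem~\ref{T:A}(i) and $(L^p,W^{1,p})_{s,p}=W^{s,p}$.
Multiplication by $\eta$ is bounded on $\dom(D_{\max})$ and does not change the trace.
If $\eta u\in W^{1,p}(Z)$, then $\gamma u\in X$ by the classical trace theorem.

Conversely, let $f=\gamma u\in X$.
By \eqref{E:norms}, both $\partial_te^{-t\Lambda}f$ and $Ae^{-t\Lambda}f=\Lambda e^{-t\Lambda}(\Pi^+-\Pi^-)f$ lie in $L^p(0,\delta;L^p)$. So $\ext f\in W^{1,p}(Z)$.
The difference $u-\ext f$ lies in $\dom(D_{\min})$.
Finally, $\norm w_{W^{1,p}(Z)}\lesssim\norm w_D$ for $w\in\Lip(\Omega;E)$, and hence on $\dom(D_{\min})$.
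Indeed, extend $w$ by zero, apply the interior $L^p$-estimate in each chart, and sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rough}]
For $\zeta\in C^\infty_c(M)$ equal to $1$ near $\Sigma$, we have $\Gamma(\zeta u)=\Gamma u$. So $\Gamma u\in\sX$ for regular $u$.
If $\Gamma u=0$, then $D(1_\Omega u)\in L^p$, and $u$ is regular by Lemma~\ref{L:par}.
Applying this to $u-U$, where $\Gamma u=\Gamma U$ and $U\in W^{1,p}_c(M)$, proves the first claim.
We also note that $\sX\to W^{-1,p}_\Sigma$ is compact: each of the two terms defining $\Gamma U$ factors through a Rellich embedding.

Take $G$ from Lemma~\ref{L:par} with $\mathcal K=\Sigma$.
For $h\in W^{-1,p}_\Sigma$ we have $DGh-h\in L^p$, so $Gh|_\Omega\in\dom(D_{\max})$.
This defines a bounded operator $\Pi h=\Gamma(Gh|_\Omega)$ on $W^{-1,p}_\Sigma$.
For $u\in\dom(D_{\max})$,
$$G\Gamma u=\theta1_\Omega u-U,\qquad U=G(1_\Omega Du)-(GD-\theta)(1_\Omega u)\in W^{1,p}_c(M).$$
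Thus $(1-\Pi)\Gamma u=\Gamma U\in\sX$, with norm $\lesssim\norm u_D$.
Conversely, if $(1-\Pi)h\in\sX$, then $h=\Pi h+(1-\Pi)h$ is in the range of $\Gamma$. Hence
\begin{equation}\label{E:range}
\Gamma(\dom D_{\max})=\{h\in W^{-1,p}_\Sigma:(1-\Pi)h\in\sX\}.
\end{equation}

In particular, $\Pi$ preserves $\sX$, and $(1-\Pi)\Pi$ maps $W^{-1,p}_\Sigma$ boundedly into $\sX$.
The latter operator is therefore compact on $W^{-1,p}_\Sigma$, and the spectrum of $\Pi$ can accumulate only at $0$ and $1$.
Choose $c\in(0,1)$ such that the line $\operatorname{Re}\lambda=c$ misses this spectrum.
Let $\chi^+$ be the Riesz projector of $\Pi$ for $\operatorname{Re}\lambda>c$, and let $\chi^-=1-\chi^+$.
We have $1_{\{\operatorname{Re}\lambda>c\}}-\lambda=(1-\lambda)\lambda\psi(\lambda)$ with $\psi$ holomorphic off the line.
So $\chi^+-\Pi=(1-\Pi)\Pi\psi(\Pi)$ maps into $\sX$.
It follows that $\chi^+$ preserves $\sX$, and by continuity $\sY$. We may also replace $1-\Pi$ by $\chi^-$ in \eqref{E:range}, which gives the stated formula.
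\end{proof}

\section{Elliptic boundary conditions}\label{S:bvp}

Here $\Sigma$ is compact and otherwise arbitrary.
Let $\mathcal K\supset\Sigma$ be compact, and let $\zeta\in C_c^\infty(M)$ equal $1$ near $\mathcal K$.
By \ref{complete} and Lemma~\ref{L:par},
\begin{equation}\label{E:cut}
(1-\zeta)\dom(D_{\max})\subset\overline{\Lip(\Omega\setminus\mathcal K;E)}^{\,\norm{\cdot}_D}\subset\dom(D_{\min}),
\end{equation}
and likewise for $D^\dagger$.
Consequently, if $v=V|_\Omega\in\dom(D^\dagger_{\max})$ is regular, then
\begin{equation}\label{E:greg}
[u,v]=\ip{\Gamma u,\zeta V}\qquad\text{for all }u\in\dom(D_{\max}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:ell}]
The equivalence of (ii), (iii) and (iv) is Proposition~\ref{P:abs}.
The space $\mathcal D=\Gamma^{-1}(\sY)$ is closed in $\dom(D_{\max})$.
By the closed graph and open mapping theorems, $\Gamma\colon\mathcal D\to\cH$ is bounded and open.
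For any realisation, $\dom(D_e)$ and $\dom(D_e^*)$ are each other's annihilators for $[\cdot,\cdot]$.

Let $D_e$ be elliptic. By \eqref{E:greg}, $\ker\Gamma\subset\dom(D_e)$.
So $D_e=D_B$, where $B=\Gamma(\dom D_e)$ lies in $\sX$ and is closed in $\cH$.
Let $\Psi\in\cH^*$ vanish on $B$.
By the Hahn--Banach theorem there are $v,w\in L^{p'}$ with $\Psi(\Gamma u)=\ip{u,w}-\ip{Du,v}$ on $\mathcal D$.
As this vanishes on $\dom(D_e)$, we have $v\in\dom(D_e^*)$ and $w=D^\dagger v$.
So $v$ is regular, and $\Psi$ is $\sY$-continuous by \eqref{E:greg}.
This proves the first assertion and (i)$\Rightarrow$(ii).

Assume (ii). Then $D_B$ is closed, and its domain consists of regular sections by Theorem~\ref{T:rough}.
Let $v\in\dom(D_B^*)$.
On $\mathcal D$ we have $[\cdot,v]=\Psi\circ\Gamma$ for some $\Psi\in\cH^*$ that vanishes on $B$.
By (ii) and the Hahn--Banach theorem, $\Psi=\ip{\cdot,V}$ for some $V\in W^{1,p'}_c(M;F)$.
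Then $[U,v-V]=0$ for all $U\in W^{1,p}_c(M;E)$, that is, $\tilde\Gamma(v-V)=0$.
By Theorem~\ref{T:rough} for $D^\dagger$, the section $v$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:fred}]
Choose $\mathcal K\supset\Sigma$ so that the coercivity estimates hold outside it. By \eqref{E:cut},
$$\norm u_p\lesssim\norm{Du}_p+\norm{u}_{L^p(\Omega\cap\spt\zeta)}\qquad\text{on }\dom(D_{\max}).$$
On $\dom(D_B)$, restriction to $\Omega\cap\spt\zeta$ is compact into $L^p$, by regularity, the closed graph theorem and Rellich's theorem.
So $D_B$ has finite-dimensional kernel and closed range.
The same holds for $D_B^*$, and $D_B$ is Fredholm.

For the index we deform $g$, as in \cite{BB12}.
Let $B_s$ be defined by Theorem~\ref{T:ell}(iii) with $sg$ in place of $g$, for $0\le s\le1$.
Give $\Gamma^{-1}(\sX)$ the norm $\norm u_D+\norm{\Gamma u}_\sX$.
With the projectors of $\sY=V_-\oplus W_-\oplus V_+\oplus W_+$, consider the norm-continuous family
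\begin{gather*}
L_s\colon\Gamma^{-1}(\sX)\to L^p(\Omega;F)\oplus\big((V_+\cap\sX)\oplus W_-\big),\\
L_su=\big(Du,(P_{V_+}+P_{W_-}-sgP_{V_-})\Gamma u\big).
\end{gather*}
The second component is onto and has kernel $\dom(D_{B_s})$.
So $L_s$ is Fredholm with the index of $D_{B_s}$, and $\Ind D_B=\Ind D_{B_0}$.
The spaces $B_0$ and $\sX_-$ contain $V_-\cap\sX$ with codimensions $\dim W_+$ and $\dim W_-$, respectively. The formula follows.

Finally, let $\overline\Omega$ be compact with Lipschitz boundary.
By Theorem~\ref{T:A}(iii) and density, the maps $\chi^+(A_r)\gamma$ for different exponents agree on common domains.
If $u\in L^p$, $Du=0$ and $\chi^+(A_r)\gamma u=0$, then $u\in W^{1,p}(\Omega)\subset L^q$ for all finite $q>p$ with $\frac1q\ge\frac1p-\frac1n$.
So $u$ lies in the kernel for the exponent $q$, and by iteration for all exponents.
The adjoint realisation is given by $\chi^+(\tilde A+r)\tilde\gamma v=0$, and the same argument applies to it.
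\end{proof}

\appendix
\section{Subspaces of a split pair of Banach spaces}\label{S:app}

The following is a Banach space version of arguments in \cite{BB12,BBan}.

\begin{proposition}\label{P:abs}
Let $\sX\subset\sY$ be a compact dense embedding of Banach spaces, and let $\chi^\pm$ be complementary bounded projectors on $\sY$ that preserve $\sX$.
Put $\cH=\sX_-\oplus\sY_+$.
Then conditions (ii), (iii) and (iv) of Theorem~\ref{T:ell} are equivalent for any subspace $B\subset\sX$.
\end{proposition}
\begin{proof}
Let $\mathcal N\subset\sX_-^*$ be the annihilator of $\chi^-B$.

(ii)$\Rightarrow$(iii).
By the closed graph theorem, the norms of $\sX$ and $\cH$ are equivalent on $B$.
So $\norm f_\sX\lesssim\norm{\chi^-f}_\sX+\norm f_\sY$ on $B$.
By compactness, $\chi^-\colon B\to\sX_-$ has closed range and finite-dimensional kernel $W_+$.
For $\psi\in\mathcal N$, the functional $\psi\circ\chi^-$ vanishes on $B$, and so it is $\sY$-continuous.
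Thus the closed subspace $\mathcal N$ lies in the range of the compact map $\sY_-^*\to\sX_-^*$, and it is finite dimensional.

Let $V_-\subset\sY_-$ be the common kernel of the elements of $\mathcal N$, so that $\chi^-B=V_-\cap\sX$.
By density, $V_-$ has a complement $W_-\subset\sX_-$ in $\sY_-$.
Let $V_+$ be a closed complement of $W_+$ in $\sY_+$.
The four associated projectors are bounded on $\sX$ and on $\sY$. In particular, $V_-\cap\sX$ is dense in $V_-$.
For $v\in V_-\cap\sX$ there is a unique $gv\in V_+\cap\sX$ with $v+gv\in B$.
The map $g$ is bounded in the norm of $\sX$ by the open mapping theorem, and $B$ has the stated form.

For $\psi\in V_+^*$, the functional $\psi\circ(P_{V_+}-gP_{V_-})$ is bounded on $\cH$ and vanishes on $B$.
By (ii), $\psi\circ g$ is $\sY$-continuous.
By the uniform boundedness principle, $g$ is $\sY$-bounded, and it extends to $V_-$.

(iii)$\Rightarrow$(iv).
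The space $B$ is closed in $\sX$, and $\overline B=W_+\oplus\{v+gv:v\in V_-\}$.
For both pairs, the intersection is $W_+$ and the sum is a closed complement of $W_-$.

(iv)$\Rightarrow$(ii).
The assumption means that $\chi^-\colon B\to\sX_-$ and $\chi^-\colon\overline B\to\sY_-$ are Fredholm operators with the same index.
The kernel of the first lies in that of the second.
The annihilator $\mathcal N'\subset\sY_-^*$ of the range of the second embeds in $\mathcal N$.
Equality of the indices forces the kernels to coincide and $\mathcal N'=\mathcal N$.

If $f\in\overline B\cap\cH$, then $\chi^-f\in\sX_-$ is annihilated by $\mathcal N$. So $\chi^-f=\chi^-f'$ with $f'\in B$.
Then $f-f'$ lies in the common kernel, and $f\in B$.
Hence $B=\overline B\cap\cH$ is closed in $\cH$.

Let $\Psi=\psi_-\chi^-+\psi_+\chi^+$ vanish on $B$, where $\psi_-\in\sX_-^*$ and $\psi_+\in\sY_+^*$.
Then $\psi_+\chi^+$ vanishes on the common kernel.
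Since $\chi^-|_{\overline B}$ has closed range, $\psi_+\chi^+=-\psi\chi^-$ on $\overline B$ for some $\psi\in\sY_-^*$.
Now $\psi_--\psi\in\mathcal N=\mathcal N'$. So $\psi_-$ is $\sY$-continuous, and therefore so is $\Psi$.
\end{proof}

\end{document}
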